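\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}

\title[Maximal root types in characteristic two]{Maximal root types on singular Enriques surfaces\\ in characteristic two: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enriques surface; characteristic 2; smooth rational curve; elliptic fibration; Artin--Schreier cover}
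\subjclass[2020]{14J28; 14J27}

\begin{document}

\begin{abstract}
Sch\"utt determined the 19 root types of rank nine formed by smooth rational curves on singular Enriques surfaces in characteristic two, together with their moduli. We give a simpler proof of his theorem. The Coxeter diagram of $U+E_8$ provides an extremal elliptic fibration for all root types at once. The classification then reduces to one Artin--Schreier condition on a polynomial of degree at most three, which we solve by hand.
\end{abstract}

\maketitle

\section{Introduction}

Nine smooth rational curves on an Enriques surface $S$ with negative-definite intersection matrix span a root lattice $R$. We then say that $S$ \emph{supports} $R$. The contraction of these curves is a normal surface with the $\Q_\ell$-cohomology of $\PP^2$. Such configurations were classified over $\mathbb C$ in \cite{HKO}, \cite{S-hom} and in odd characteristic in \cite{S-odd}. In characteristic two, the closest analogue concerns singular Enriques surfaces, that is, those with $\Pic^\tau(S)=\mu_2$. The purpose of this paper is to reprove the main theorem of \cite{S}.

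\begin{Theorem}[Sch\"utt]\label{thm}
A root lattice $R$ of rank $9$ is supported on some singular Enriques surface in characteristic two if and only if it is one of the following $19$:
\begin{gather*}
A_9,\ \ A_8+A_1,\ \ A_7+A_2,\ \ A_7+2A_1,\ \ A_6+A_2+A_1,\ \ A_5+A_4,\ \ A_5+A_3+A_1,\\
A_5+2A_2,\ \ 2A_4+A_1,\ \ 3A_3,\ \ A_3+3A_2,\ \ D_9,\ \ D_8+A_1,\ \ D_6+A_3,\ \ D_5+A_4,\\
E_8+A_1,\ \ E_7+A_2,\ \ E_6+A_3,\ \ E_6+A_2+A_1.
\end{gather*}
Moreover:
\begin{enumerate}
\item[(i)] the surfaces supporting $R$ form one-dimensional families;
\item[(ii)] their moduli space has two components for $R=A_8+A_1$ and $R=A_5+2A_2$, and is irreducible otherwise;
\item[(iii)] the families are defined over $\F_2$ and have rational base;
\item[(iv)] they are given explicitly by Table \ref{T2}.
\end{enumerate}
\end{Theorem}

\begin{Remark}
As in \cite{S}, the moduli in question are those of the surfaces $S$, not of the pairs $(S,R)$. Precisely, we show that $S$ supports $R$ if and only if $S$ occurs in a row of Table \ref{T2} labelled $R$, and that each row is a non-constant family over an open subset of the affine line. In the two exceptional cases, we find in addition that the two families have no member in common.
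\end{Remark}

The proof in \cite{S} starts from the list of all 38 root types of rank $9$ in $U+E_8$. It chooses an isotropic vector for each type and follows the curves through the reflections which make this vector nef. The type $A_5+A_2+2A_1$ is excluded by means of the Artin--Tate conjecture, and $4A_2+A_1$ by a triple cover. The families are then computed type by type, with one non-torsion case printed in full. The components are separated by the N\'eron--Severi lattices of the generic K3 covers.

We keep the underlying plan, which is to pass to an extremal elliptic fibration with a smooth rational bisection. Three changes shorten it.
\begin{enumerate}
\item We use an isotropic vector of minimal degree on the contracted surface. It is automatically nef, so no curve has to be moved and the list of 38 types is not needed.
\item In suitable coordinates, the bisection is described by a polynomial $b$ of degree at most $3$, subject to a single condition on the poles of $b+\alpha+\Delta/b^2$. Solving this condition gives existence, non-existence and the parametrizations together.
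\item The components are counted by reducing roots modulo $2$. This requires no knowledge of Picard numbers of K3 surfaces.
\end{enumerate}
Besides basic facts on Enriques surfaces, elliptic surfaces and root systems, we only use Lang's list of extremal rational elliptic surfaces, which also enters in \cite{S}. No result of \cite{S} is used, and all computations are included.

Several ingredients are borrowed. The base change construction is due to Kond\=o \cite{Kondo}; it was generalized in \cite{HS} and carried over to characteristic two in \cite{Martin} and \cite{S}. Shimada \cite{Shimada} used the Coxeter diagram of $U+E_8$ to classify root sublattices. Isotropic vectors of minimal degree are familiar from the function $\Phi$ of \cite{CD}. The study of smooth rational curves modulo $2$ goes back to Nikulin \cite{Nikulin}; see \cite{Dolgachev}, and \cite{BG} for a systematic treatment outside characteristic two.

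Section \ref{s:fib} collects background. Section \ref{s:ext} constructs the fibration, and Section \ref{s:bc} derives the condition on $b$, which is solved in Section \ref{s:eq}. Sections \ref{s:fam} and \ref{s:comp} treat the families and the components. The results of \cite{S} on classical Enriques surfaces and on integral models are not considered here.

\begin{Convention}
The ground field $K$ is algebraically closed of characteristic two. Root lattices are negative-definite, and a root is a vector of square $-2$. We write $A_0=0$, $D_2=2A_1$ and $D_3=A_3$.
\end{Convention}

\section{Genus one fibrations}\label{s:fib}

Let $S$ be a singular Enriques surface. We use the following standard facts; see \cite[Chs.~I, V]{CD}, and \cite[Thm.~6.6]{LLR} for the fiber types of the Jacobian.
\begin{itemize}
\item We have $\Pic(S)=\Num(S)\cong U+E_8$. There is an \'etale double cover $\pi\colon X\to S$ by a K3 surface, with covering involution $\tau$. Conversely, the quotient of a K3 surface by a free involution is a singular Enriques surface.
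\item For every nef primitive isotropic class $F$, the system $|2F|$ is an elliptic fibration $S\to\PP^1$. Its only multiple fiber is $2F$, say over the point $t_0$, and $F$ is smooth ordinary or of type $I_n$.
\item The Jacobian $J$ of this fibration is a rational elliptic surface with the same Kodaira types. Its fiber over $t_0$ is ordinary or multiplicative. In particular, $j(J)$ is not identically zero.
\end{itemize}

Let $B\subset S$ be a smooth rational curve with $B.F=1$. We call it a \emph{bisection}. Its preimage on $X$ consists of two disjoint curves $O$ and $P=\tau(O)$. Since $O.\pi^*F=1$, the class $\pi^*F$ is the fiber of an elliptic fibration $X\to\Gamma\cong\PP^1$ with sections $O$ and $P$. The involution $\tau$ exchanges the two fibers of $X$ above a general fiber of $S$. Hence $\Gamma\to\PP^1$ is a separable double cover. It is branched only at $t_0$, because $\pi$ is \'etale.

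A non-multiple fiber of $S$ is thus isomorphic to either of the fibers of $X$ above it. The curve $B$ meets it in the simple components which correspond to those met by $O$ and $P$. We call the fiber \emph{marked} if these two components are different. Two simple components of a fiber of type $I_n^*$ are called \emph{near} if they have a common neighbor.

The surface $J$ is \emph{extremal} if the root lattice $\Sigma$ of its reducible fibers has rank $8$. Equivalently, its Mordell--Weil group is finite. By Lang \cite{Lang1}, \cite{Lang2} (see also \cite[\S2.1]{Martin}), the extremal rational elliptic surfaces over $K$ with $j\not\equiv0$ are those in Table \ref{T1}, where we use the names from \cite{MP}. The table gives globally minimal equations
\begin{equation}\label{eq:min}
y^2+xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\end{equation}
The fiber at $t=\infty$ is additive for the first seven surfaces and supersingular for the last three, so $t_0\neq\infty$. Replacing $x$ by $x+a_3$ and translating $y$, we obtain
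\begin{equation}\label{eq:J}
J:\quad y^2+xy=x^3+\alpha x^2+\Delta ,\qquad j=1/\Delta .
\end{equation}
A zero of $\Delta$ of order $n$ gives a fiber of type $I_n$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|c|l|c|c|c|}
\hline
J&(a_2,a_3,a_4,a_6)&\text{singular fibers}&\Sigma&\alpha&\Delta\\
\hline
X_{321}&(0,0,t,0)&III^*,I_2&E_7+A_1&0&t^2\\
X_{141}&(0,0,t^2,0)&I_1^*,I_4&D_5+A_3&0&t^4\\
X_{411}&(t,0,0,c)&I_4^*&D_8&t&c\\
X_{8211}&(0,0,t^4,0)&III,I_8&A_7+A_1&0&t^8\\
X_{6321}&(0,t^2,0,0)&IV,I_6,I_2&A_5+A_2+A_1&t&t^6(t+1)^2\\
\hline
X_{211}&(0,0,0,t)&II^*,I_1&E_8&0&t\\
X_{431}&(0,t,0,0)&IV^*,I_3,I_1&E_6+A_2&t&t^3(t+1)\\
\hline
X_{9111}&(0,t^3,0,0)&I_9,3I_1&A_8&t^3&t^8\delta\\
X_{5511}&(t^2+t,t^3+t^2,0,0)&2I_5,2I_1&2A_4&t^3+t&(t^2+t)^4\delta\\
X_{3333}&(0,t^3+1,0,0)&4I_3&4A_2&t^3+1&\delta^3\\
\hline
\end{array}
\]
\caption{Extremal rational elliptic surfaces with $j\not\equiv0$. Here $\delta=t^4+t$ and $c\in K^\times$.}\label{T1}
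\end{table}

\section{An extremal fibration for every root type}\label{s:ext}

A pair $(F,B)$ as above is called \emph{admissible} if $J$ is extremal, at most one fiber is marked, and in a marked fiber $B$ meets either two adjacent components (types $I_n$, $III$, $IV$) or two near components (type $I_n^*$). To an admissible pair we attach root types $R$ as follows.
\begin{enumerate}
\item[(A)] If the marked fiber has root lattice $A_{n-1}$, replace this summand of $\Sigma$ by $A_n$. If no fiber is marked, take $R=\Sigma+A_1$ (the case $n=1$). If no fiber is marked and $F$ has type $I_n$ with $n\geq2$, take also the type obtained by replacing the summand $A_{n-1}$ of $F$ by $A_n$.
\item[(D)] If the marked fiber has type $I_4^*$, take $R=D_9$. If it has type $I_1^*$, take $R=D_6+A_3$ and $R=3A_3$.
\end{enumerate}

\begin{Proposition}\label{prop:adm}
The surface $S$ supports a root type $R$ of rank $9$ if and only if $R$ is attached to an admissible pair on $S$. If $S$ supports a configuration of type $A_8+A_1$ which spans a primitive sublattice of $\Num(S)$, then the pair can be chosen with $J=X_{8211}$.
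\end{Proposition}

\begin{proof}
Given an admissible pair, take $B$ and all components of the reducible fibers, and omit from each fiber one component met by $B$. This gives the types listed, with two exceptions. To extend the summand of $F$, omit from $F$ a neighbor of the component met by $B$ instead. To obtain $3A_3$, omit from $I_1^*$ the common neighbor of the two components met by $B$.

Conversely, let $C_1,\dots,C_9$ be curves spanning $R$, and let $L$ be ample. The projection of $L$ to $R^\perp\otimes\Q$ has the form $H=L+\sum c_iC_i$ with all $c_i\geq0$. Hence $H^2>0$, and $H.C>0$ for every curve $C$ other than the $C_i$.

\smallskip
\emph{Step 1: the isotropic vector.} Let $W$ be the group generated by the reflections in all roots of $\Num(S)$. Its chambers have ten simple roots, which form a basis of $\Num(S)$ with the following diagram \cite{Vinberg}, \cite[Ch.~II]{CD}:
\begin{center}
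\setlength{\unitlength}{8mm}
\begin{picture}(8,1.6)(0,-0.5)
\multiput(0,0)(1,0){9}{\circle*{0.16}}
\put(0,0){\line(1,0){8}}
\put(6,0){\line(0,1){0.9}}
\put(6,0.9){\circle*{0.16}}
\put(-0.1,-0.5){$e$}
\end{picture}
\end{center}
Choose a chamber containing $H$. The simple roots other than $e$ form a diagram $\tilde E_8$. Let $F_0$ be its primitive isotropic vector, so that $F_0.e=1$. Since $F_0$ lies in the chamber, $wF_0-F_0$ is a non-negative combination of simple roots for every $w\in W$. Therefore
\begin{equation}\label{eq:minimal}
H.wF_0\geq H.F_0>0\qquad(w\in W).
\end{equation}

The roots orthogonal to $H$ form a root system $R'\supset R$ of rank $9$, whose basis consists of the simple roots orthogonal to $H$. So its diagram arises by deleting one vertex, and this vertex is not $e$. The component of $R'$ containing $e$ is either a chain $A_n$ with end $e$, or $R'=D_9$. We choose $F$ in the orbit of $F_0$ under the Weyl group of $R'$.
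\begin{enumerate}
\item[(A)] As $A_n$ has no proper root subsystem of full rank, it is a summand of $R$. Applying its Weyl group, we arrange that $F.B=1$ for an end curve $B$ of this summand, and that $F$ is orthogonal to the other eight curves.
\item[(D)] In standard coordinates on $D_9$, the linear form given by $F_0$ is the first coordinate, and its orbit contains all coordinates. The full rank subsystem $R$ is a sum $D_{k_1}+\dots+D_{k_m}$ belonging to a partition of the nine coordinates into blocks of size $k_i\geq2$. Let $k\geq3$ be the largest size. Take a coordinate in this block and apply the Weyl group of $D_k$. Again $F.B=1$ for one curve $B$, and $F$ is orthogonal to the other eight. Removing $B$ turns $D_k$ into $D_{k-1}$.
\end{enumerate}

We claim that $F$ is nef. Otherwise $F.C<0$ for some $(-2)$-curve $C$. This is none of the $C_i$, so $H.C>0$. The reflected vector $F+(F.C)C$ then has smaller intersection with $H$ than $F$ has. Since $H.F=H.F_0$, this contradicts \eqref{eq:minimal}.

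\smallskip
\emph{Step 2: the fibers.} The eight curves other than $B$ are fiber components of $|2F|$. They span a negative-definite lattice $R_0$, so they omit a component of every fiber. As $\Sigma$ has rank at most $8$, the surface $J$ is extremal, and exactly one component $\Theta$ is omitted from each reducible fiber. If every $\Theta$ is simple, then $R_0\cong\Sigma$.

Suppose that we are in case (A), or in case (D) with $k\geq4$. Then $B$ meets at most one curve of $R_0$, and does so transversally. Hence $B$ meets $\Theta$ in every non-multiple reducible fiber, so $\Theta$ is simple there. In $F$ all components are simple. Thus $R_0\cong\Sigma$, and only the fiber containing the neighbor of $B$ in $R$ can be marked. In case (A), this is the situation of rule (A). In case (D), $\Sigma$ is a sum of lattices $D_i$, so by Table \ref{T1} it is $D_8$ or $D_5+D_3$. By the maximality of $k$, we get $R=D_9$ or $R=D_6+A_3$, and $B$ meets two near components of $I_4^*$ or $I_1^*$.

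Finally let $k=3$. Then $R=3A_3$ or $A_3+6A_1$, and $R_0=2A_3+2A_1$ or $8A_1$. Neither lattice occurs as $\Sigma$, so some $\Theta$ is not simple. The curve $B$ must meet that fiber in its two neighbors in $R$. These are simple components which are isolated in $R_0$, so both are adjacent to $\Theta$. Hence the fiber has type $I_n^*$, the two components are near, and no other fiber is marked. For $I_4^*$ we would get $R_0=2A_1+D_6$. So the fiber is $I_1^*$ and $R=3A_3$.

If $R=A_8+A_1$ is primitive, then $R=R'$ and $e$ lies in the summand $A_8$. Thus $\Sigma=A_7+A_1$, which proves the last assertion.
\end{proof}

\begin{Example}[$R=A_5+2A_2$]
By Table \ref{T1}, this type can only arise from $\Sigma=A_5+A_2+A_1$. So $J=X_{6321}$, and either the fiber $I_2$ is marked, or it is multiple and no fiber is marked.
\end{Example}

\section{Base change construction}\label{s:bc}

For $\varphi,\psi\in K(t)$, write $\varphi\sim\psi$ if $\varphi+\psi=h^2+h$ for some $h\in K(t)$. The separable double covers $\PP^1\to\PP^1$ branched at $t_0$ are given by $s^2+s=\lambda/(t+t_0)$ with $\lambda\neq0$. For $J$ as in \eqref{eq:J} and a polynomial $b\neq0$, put
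\[
\Phi=b+\alpha+\frac{\Delta}{b^2}.
\]

\begin{Proposition}\label{prop:bc}
Let $J$ be a surface from Table \ref{T1}. The singular Enriques surfaces with a pair $(F,B)$ with Jacobian $J$ are exactly those obtained as follows. Choose $t_0\in K$ and $b\in K[t]$ with $\deg(b+a_3)\leq2$ such that one of the following holds, for some $\lambda\neq0$.
\begin{enumerate}
\item[(a)] $b\neq0$ and $\Phi\sim\lambda/(t+t_0)$. Put $\Gamma\colon s^2+s=\Phi$ and $P=(b,bs)$.
\item[(b)] $b=0$ and $\Delta$ is a square. Put $\Gamma\colon s^2+s=\lambda/(t+t_0)$ and $P=(0,\sqrt\Delta)$.
\end{enumerate}
Let $X$ be the relatively minimal model of the base change of $J$ to $\Gamma$, let $\imath$ be the involution $s\mapsto s+1$, and let $t_P$ be the translation by $P$. Then $S=X/\tau$ with $\tau=t_P\circ\imath$, and $B$ is the image of the zero section.
\end{Proposition}

\begin{proof}
Start from $(S,F,B)$. The map $Q\mapsto[Q-O]$ identifies the generic fiber of $X$ with that of $J$ over $K(\Gamma)$. The Galois involution $\imath$ of the latter is the action of $\tau$ on divisor classes. As $\tau$ exchanges $O$ and $P$, we obtain $\imath P=-P$, and the identity $[\tau Q-O]=[\tau Q-\tau O]+[P-O]$ gives $\tau=t_P\circ\imath$.

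The equation \eqref{eq:min} stays minimal over $\Gamma$, since $J$ is semistable at the only branch point. The $x$-coordinate of $P$ is $\imath$-invariant. So $P$ is disjoint from $O$ exactly when this coordinate is a polynomial in $t$ of degree at most $2$. In the model \eqref{eq:J} it becomes a polynomial $b$ with $\deg(b+a_3)\leq2$. If $b\neq0$, write $P=(b,bs)$. Then \eqref{eq:J} reads $s^2+s=\Phi$, and $\imath P=-P$ reads $\imath(s)=s+1$. This is (a). If $b=0$, then $\Delta$ is a square in the separable extension $K(\Gamma)$, hence in $K(t)$. This is (b).

Conversely, given (a) or (b), $X$ is a K3 surface, $P$ is disjoint from $O$, and $\tau$ is an involution because $\imath P=-P$. Fixed points of $\tau$ can only lie over $t_0$, where $\imath$ acts trivially on the Weierstrass fiber. In both cases $b(t_0)=0$. If the fiber is smooth, then $\tau$ acts on it as translation by the point of order two. Otherwise $P$ passes through the node, and $X$ has a fiber of type $I_{2n}$. The involution $\imath$ fixes its identity component pointwise, so it preserves all its components and nodes. Since $\imath P=-P$, the section $P$ meets the component opposite to the identity component, and $\tau$ rotates the $2n$-gon by half a turn. In either case $\tau$ is free. The quotient has Jacobian $J$, and $O$ maps isomorphically onto a bisection.
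\end{proof}

Thus $\deg b\leq2$ for the first seven surfaces of Table \ref{T1}, and $b$ is a monic cubic for the last three. We write $b_i$ for the coefficient of $t^i$ in $b$. The marked fibers can be read off from $b$.

\begin{Lemma}\label{lem:comp}
\begin{enumerate}
\item[(a)] In a fiber $I_n$ over $\xi\neq t_0$, the section $P$ meets a component at distance $\min(\ord_\xi b,\,n/2)$ from the identity component.
\item[(b)] An additive fiber is marked if and only if $b_2=1$ (types $III$, $IV$), respectively $b_2=0$ (the other types).
\item[(c)] If a fiber $I_1^*$ (respectively $I_4^*$) is marked, then the two components are near if and only if $b_1=0$ (respectively $b_1=1$).
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The node is $x=y=0$. Formally near it, $y^2+xy+(x+\alpha)x^2$ factors as $uv$ with $u+v=x$, so the surface is $uv=\Delta$. For a section through the node, the distance is $\min(\ord u,\ord v)$, where $\ord u+\ord v=n$. This equals $\min(\ord x,n/2)$.

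(b) The condition says that $P$ passes through the singular point of the fiber of \eqref{eq:min} at $\infty$.

(c) With $w=1/t$, the equations at $\infty$ are $y^2+wxy=x^3+w^2x$ and $y^2+wxy=x^3+wx^2+cw^6$. In Tate's algorithm \cite{Tate}, the near component belongs to the simple root of $z^3+z$, respectively $z^3+z^2$, where $z=x/w$. On $P$, the function $z$ takes the value $b_1$.
\end{proof}

In the polar part of a rational function at a point with local parameter $\varepsilon$, we may replace a term $\gamma^2\varepsilon^{-2i}$ by $\gamma\varepsilon^{-i}$ without changing the class modulo $\sim$. After all such replacements, the pole has odd order or has disappeared. We call what remains the \emph{reduced pole}. By partial fractions, condition (a) of Proposition \ref{prop:bc} says:
\begin{equation}\label{eq:star}
\text{\emph{$\Phi$ has exactly one reduced pole, which is simple and lies at $t_0\neq\infty$.}}
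\end{equation}
For instance, $c_2t^2+c_1t+c_0$ has no reduced pole if and only if $c_2=c_1^2$.

\begin{Lemma}\label{lem:pole}
Let $b\neq0$.
\begin{enumerate}
\item[(a)] If $\Delta$ is a square, then $\Phi\sim b+\alpha+\sqrt\Delta/b$.
\item[(b)] At a simple root $\xi$ of $b$, the reduced pole of $\Phi$ is at most simple. It is absent if and only if $\Delta'^2+b'^2\Delta$ vanishes at $\xi$.
\item[(c)] Suppose that $\Delta$ is not a square and that $b$ comes from an admissible pair. If $\xi$ is a root of $b$ of multiplicity $m\geq2$, then $\xi=t_0$ and $\ord_\xi\Delta=2m-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is clear. For (b), put $\varepsilon=t+\xi$. As $b^2$ is a polynomial in $\varepsilon^2$, the polar part of $\Phi$ is
\[
\frac{\Delta(\xi)+\Delta'(\xi)\varepsilon}{b'(\xi)^2\varepsilon^2}\ \sim\ \frac{b'(\xi)\sqrt{\Delta(\xi)}+\Delta'(\xi)}{b'(\xi)^2\varepsilon}.
\]
For (c), note from Table \ref{T1} that all zeros of $\Delta$ have odd order and that $\Delta'$ has no further zeros. If $\Delta(\xi)\neq0$, the reduced pole therefore has order $2m-1\geq3$, against \eqref{eq:star}. So $n=\ord_\xi\Delta$ is odd. If $2m<n$, then $\xi\neq t_0$, and $P$ meets a component at distance $m\geq2$, which is not admissible. Hence $2m>n$, and the reduced pole has order $2m-n$. Now apply \eqref{eq:star}.
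\end{proof}

\section{Explicit equations}\label{s:eq}

We now solve \eqref{eq:star}. We may use the translations $t\mapsto t+\xi$ with $\xi\in K$ on $X_{411}$, with $\xi\in\F_2$ on $X_{5511}$, and with $\xi\in\F_4$ on $X_{3333}$. They preserve $\Delta$, and they preserve $\alpha$ up to $\sim$.

\begin{Proposition}\label{prop:table}
Every entry of Table \ref{T2} defines an admissible pair to which the root types in its first column are attached. Conversely, let $R$ be attached to an admissible pair. Then, up to the above translations, the pair occurs in a row labelled $R$, unless $J=X_{9111}$ and no fiber is marked. In that case $R=A_8+A_1$.
\end{Proposition}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|c|c|l|}
\hline
R&J&b/(t+t_0)&t_0&\text{range of }\beta\\
\hline
D_6+A_3,\ 3A_3&X_{141}&0&0&\beta\neq0\\
A_7+2A_1,\ A_8+A_1&X_{8211}&0&0&\beta\neq0\\
A_5+2A_2&X_{6321}&0&0&\beta\neq0\\
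\hline
E_7+A_2&X_{321}&\beta^2t&1/\beta&\beta\neq0\\
D_5+A_4&X_{141}&\beta^2t&1/\beta&\beta\neq0\\
D_9&X_{411}&1&0&\beta\neq0\\
D_8+A_1&X_{411}&t&0&\beta\neq0\\
A_7+A_2&X_{8211}&t+\beta&\beta&\beta\neq0\\
A_5+A_3+A_1&X_{6321}&t+\beta&\beta&\beta\neq0\\
A_8+A_1&X_{8211}&\beta^2t&\beta/(\beta+1)^2&\beta\neq0,1\\
A_6+A_2+A_1&X_{6321}&\beta^2t&1/(\beta+1)&\beta\neq0,1\\
A_5+2A_2&X_{6321}&\beta^2(t+1)&\beta/(\beta+1)&\beta\neq0,1\\
\hline
E_8+A_1&X_{211}&\beta^2t+1&(\beta+1)/\beta^2&\beta\neq0\\
E_6+A_3&X_{431}&\beta^2t&(\beta+1)/\beta^2&\beta\neq0\\
E_6+A_2+A_1&X_{431}&\beta^2t+\beta^2+1&(\beta+1)/\beta&\beta\neq0\\
\hline
A_9&X_{9111}&t(t+\beta^2)&\beta^2/(\beta^3+1)&\beta\notin\F_4\\
A_5+A_4&X_{5511}&t(t+\beta^2)&\beta/\nu&\beta^3\neq1\\
A_3+3A_2&X_{3333}&t(t+\beta^{-2})&\beta&\beta\neq0\\
2A_4+A_1&X_{5511}&t^2+\bigl((\beta^4+\beta^2)t+\beta^4\bigr)/\nu^2&\beta&\nu\neq0\\
\hline
\end{array}
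\]
\caption{The families, as data for Proposition \ref{prop:bc}. Here $\nu=\beta^2+\beta+1$. In the first three rows $\lambda=\beta$, and for $X_{411}$ we put $c=\beta$.}\label{T2}
\end{table}

The proof follows the four blocks of the table. Throughout, the marked fibers are determined by Lemma \ref{lem:comp}, and then $R$ by the rules (A) and (D).

\subsection{The two-torsion case}

Let $b=0$, so that $\Delta$ is a square. On $X_{321}$ the fiber $III^*$ is marked, and on $X_{411}$ the fiber $I_4^*$ is marked at components which are not near. Neither is admissible. On $X_{141}$, $X_{8211}$ and $X_{6321}$, the fiber $I_4$, $I_8$, $I_6$ over $t=0$ must be multiple, since otherwise $B$ would meet two opposite components of it. With $t_0=0$, the pair is admissible for every $\lambda\neq0$. The marked fiber is $I_1^*$, none, and $I_2$, respectively. This gives the first block.

From now on, $b\neq0$.

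\subsection{Square discriminant}

Here $\Phi\sim b+\alpha+\sqrt\Delta/b$. A simple root of $b$ gives a reduced pole exactly when it is not a zero of $\Delta$.

\smallskip
\emph{$X_{321}$ and $X_{141}$.} If the fiber at $\infty$ is marked, then $J=X_{141}$ and $b$ is constant, so $t^2/b$ has a reduced pole at $\infty$. Hence this fiber is not marked, and $\deg b=2$. There is no reduced pole at $\infty$ if and only if $b=\beta^2t^2+\beta t+b_0$ with $\beta\neq0$. Such a polynomial has two simple roots, so \eqref{eq:star} holds if and only if $b_0=0$. The fiber over $0$ is then marked, which gives $E_7+A_2$ and $D_5+A_4$.

\smallskip
\emph{$X_{411}$.} If $I_4^*$ is marked, then $b=t+t_0$. Otherwise $\deg b=2$. As every root of $b$ gives a reduced pole, we then have $b=b_2(t+t_0)^2$, and the condition at $\infty$ says $b_2=1$. After a translation, $b=t$ or $b=t^2$. Both satisfy \eqref{eq:star}, and they give $D_9$ and $D_8+A_1$.

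\smallskip
\emph{$X_{8211}$ and $X_{6321}$.} Here $\sqrt\Delta=t^4$, respectively $t^4+t^3$. If $\deg b\leq1$, then $\Phi$ has a reduced pole at $\infty$. So let $b=\beta^2(t^2+\sigma t+\rho)$ with $\beta\neq0$. The polynomial part $c_2t^2+c_1t+c_0$ of $b+\alpha+\sqrt\Delta/b$ has
\[
\sqrt{c_2}=\frac{(\beta+1)^2}{\beta},\qquad
c_1=\frac{\sigma(\beta+1)^4}{\beta^2},\quad\text{respectively}\quad c_1=\frac{\sigma(\beta+1)^4+(\beta+1)^2}{\beta^2}.
\]
Hence there is no reduced pole at $\infty$ if and only if $\beta=1$ or
\[
\sigma=\frac{\beta}{(\beta+1)^2},\quad\text{respectively}\quad\sigma=\frac1{\beta+1}.
\]

If $\beta=1$, the fiber at $\infty$ is marked. A simple root of $b$ other than $t_0$ would be a zero of $\Delta$ and would mark a second fiber. So $b=(t+t_0)^2$. The polar part at $t_0$ reduces to $t_0^2/\varepsilon$, respectively $t_0^{3/2}/\varepsilon$. Thus \eqref{eq:star} holds if and only if $t_0\neq0$. This gives $A_7+A_2$ and $A_5+A_3+A_1$.

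If $\beta\neq1$, then $\sigma\neq0$, and on $X_{6321}$ also $\sigma\neq1$. So $b$ has two simple roots which are not both zeros of $\Delta$. Condition \eqref{eq:star} says that one of them is a zero $\xi$ of $\Delta$, and then $t_0=\xi+\sigma$. The fiber over $\xi$ is the only marked one. This gives $A_8+A_1$ on $X_{8211}$. On $X_{6321}$ it gives $A_6+A_2+A_1$ for $\xi=0$ and $A_5+2A_2$ for $\xi=1$.

\subsection{The surfaces $X_{211}$ and $X_{431}$}

We first make an observation which is used here and in \S\ref{ss:ss}. Suppose that $b$ has simple roots, at most one of which lies under a reducible fiber, and that $(b,bs)$ avoids the singular point of an additive fiber. Then $\Phi\not\sim0$. Indeed, otherwise $(b,bs)$ would be a section of $J$, of height $2$ or $2-(n-1)/n$ by \cite{Shioda}, whereas $J$ is extremal. So in this situation \eqref{eq:star} holds as soon as the reduced poles at $\infty$ and at the roots other than $t_0$ are absent.

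On $X_{211}$ and $X_{431}$, the fiber at $\infty$ is not marked, so $\deg b=2$. Then $\Delta/b^2$ is regular at $\infty$.

\smallskip
\emph{$X_{211}$.} The condition at $\infty$ gives $b=\beta^2t^2+\beta t+b_0$. The two roots differ by $1/\beta$. By Lemma \ref{lem:pole}(b), the root $\xi\neq t_0$ is determined by $1+\beta^2\xi=0$. This gives $E_8+A_1$.

\smallskip
\emph{$X_{431}$.} The condition at $\infty$ gives $b=\beta^2t^2+(\beta+1)t+b_0$. For $\beta\neq1$, the two roots differ by $(\beta+1)/\beta^2$, and the condition on the root $\xi\neq t_0$ is
\[
\xi^3\bigl(\beta^2\xi+(\beta+1)^2\bigr)=0 .
\]
The solution $\xi=0$ marks the fiber $I_3$ and gives $E_6+A_3$. The other solution marks no fiber and gives $E_6+A_2+A_1$. For $\beta=1$, Lemma \ref{lem:pole}(c) forces $b=t^2$, which satisfies \eqref{eq:star}. Then $I_3$ is multiple and no fiber is marked, so both root types are attached. This is the member $\beta=1$ of both rows.

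\subsection{The semistable surfaces}\label{ss:ss}

Now $b$ is a monic cubic. There is no reduced pole at $\infty$: the cover $s^2+s=\Phi$ is obtained by substituting $x=b+a_3$ into \eqref{eq:min}, and the resulting coefficient $b$ of $y$ has full degree $3$, so the cover is \'etale over $\infty$.

We have $b'=t^2+b_1$ and $\delta'=1$. Hence $\Delta'^2+b'^2\Delta$ equals
\begin{equation}\label{eq:G}
\begin{array}{rl}
t^9\,\bigl(t^4+b_1^2(t^3+1)\bigr)&\text{on }X_{9111},\\[2pt]
(t^2+t)^5\,\bigl(t^3+b_1^2(t^2+t+1)\bigr)&\text{on }X_{5511},\\[2pt]
\delta^3\,\bigl(t+b_1^2\bigr)&\text{on }X_{3333}.
\end{array}
\end{equation}
In each line, the first factor vanishes exactly under the reducible fibers.

Suppose first that $b$ has three simple roots $t_0,t_1,t_2$. Then $t_0$ does not lie under a reducible fiber, since $\Phi$ would be regular there. By Lemma \ref{lem:pole}(b), the condition is that $t_1$ and $t_2$ are roots of \eqref{eq:G}, at most one of them a root of the first factor.

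\smallskip
\emph{One marked fiber.} After a translation, $t_2=0$. Then $b_1=t_0t_1$, and the second factor vanishes at $t_1$ if and only if
\[
t_0^2=\frac{t_1^2}{t_1^3+1},\qquad t_0^2=\frac{t_1}{t_1^2+t_1+1},\qquad t_0^2=\frac1{t_1},
\]
respectively. In each case $t_1\notin\F_4$. Conversely, for $t_1\notin\F_4$ these formulas give a value $t_0\neq t_1$ which is not under a reducible fiber. We obtain the rows $A_9$, $A_5+A_4$ and $A_3+3A_2$ with $\beta\notin\F_4$.

\smallskip
\emph{No marked fiber.} Now $t_1$ and $t_2$ are distinct roots of the second factor. This is impossible on $X_{3333}$, and $X_{9111}$ is the exception in Proposition \ref{prop:table}. On $X_{5511}$, let $\beta^2$ be the third root of $t^3+b_1^2(t^2+t+1)$. Then $\nu\neq0$ and $b_1=\beta^3/\nu$. The sum and the product of the three roots both equal $b_1^2$, so
\[
g=(t+t_1)(t+t_2)=t^2+\frac{\beta^4+\beta^2}{\nu^2}\,t+\frac{\beta^4}{\nu^2}.
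\]
From $t_1\neq t_2$ we get $\beta\notin\F_4$, and $b_1=t_1t_2+t_0(t_1+t_2)$ gives $t_0=\beta$. Conversely, for $\beta\notin\F_4$ the values $g(0)=\beta^4/\nu^2$, $g(1)=(\beta+1)^4/\nu^2$ and $g(\beta)=\beta^2(\beta+1)^2/\nu$ are non-zero. So the three roots are distinct and different from $0$ and $1$. We obtain the row $2A_4+A_1$ with $\beta\notin\F_4$.

\smallskip
\emph{Multiple roots.} By Lemma \ref{lem:pole}(c), there are two possibilities. The first is $b=t^3$ or $(t+1)^3$ on $X_{5511}$, with a multiple fiber $I_5$ and no marked fiber. Both satisfy \eqref{eq:star}, and they differ by a translation. They are the members $\beta=0,1$ of the row $2A_4+A_1$, and $t^3$ is the member $\beta=0$ of the row $A_5+A_4$.

The second is $b=(t+t_0)^2(t+t_2)$ on $X_{3333}$, with $t_0\in\F_4$ and $t_2\neq t_0$. Here $b_1^2=t_0^4=t_0$, so \eqref{eq:star} holds if and only if $t_2\in\F_4$. After a translation, $t_2=0$. These are the members $\beta^3=1$ of the row $A_3+3A_2$.

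This completes the proof of Proposition \ref{prop:table}. \qed

\begin{Remark}
Rules (A) and (D) applied to Table \ref{T1} allow 23 root types. The four which do not occur are $E_7+2A_1$, $D_5+A_3+A_1$, $A_5+A_2+2A_1$ and $4A_2+A_1$. They need no separate treatment: on the relevant surfaces $J$, every solution found above has a marked fiber.
\end{Remark}

\section{One-dimensional families}\label{s:fam}

Fix a row of Table \ref{T2}. Let $T\subset\mathbb A^1_{\F_2}$ be the range of $\beta$, and let $S_\beta$ be the resulting Enriques surfaces. We check that they vary in a single family over $T$, including the members where $b$ acquires a multiple root. We may replace $\beta$ by a $2^m$-th root, since this affects neither the isomorphism class of $T$ nor the set of members.

\begin{Lemma}\label{lem:fam}
After such a replacement, there is a flat family over $T$, defined over $\F_2$, whose fibers have at most rational double points and have the surfaces $S_\beta$ as minimal resolutions. Over any algebraically closed extension of $K$, each isomorphism class occurs for at most countably many $\beta$. In particular, the family has one-dimensional moduli.
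\end{Lemma}

\begin{proof}
The curves $\Gamma$ form a smooth family over $T$. For $b=0$ this is clear. For $b\neq0$, the curves $x=b$ on the Weierstrass model of $J$ form a flat family of integral rational curves. Choose $m$ such that the generic curve has smooth normalization, and normalize the total space. The fibers of the result are Cohen--Macaulay and birational to the original curves. So they are integral of arithmetic genus $0$, hence smooth.

Over this family of curves we have the Weierstrass model of $X$ with the disjoint sections $O$ and $P$. Move $-P$ to the origin, so that the equation reads $y^2+c_1xy+c_3y=x^3+c_2x^2+c_4x$, and substitute $y=ux$. This gives a flat family of double covers of ruled surfaces,
\[
x^2+(u^2+c_1u+c_2)x+c_3u+c_4=0 .
\]
Its members are the relative models of $X$ defined by $O+P$, in which the fiber components disjoint from $O+P$ are contracted. The involution $\tau$ acts on this family, because it is the composite of the deck transformation $Q\mapsto P-Q$ with $-\imath$, which preserves $O$ and $P$. The action is free, since a free involution cannot preserve a tree of rational curves. The quotient is the required family.

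Next, the pair $(S_\beta,F)$ determines $\beta$ up to finitely many choices. On $X_{411}$ we have $j=1/\beta$. In the other rows with $b\neq0$, the fiber of $J$ over $t_0$ has $j$-invariant $1/\Delta(t_0)$, a non-constant function of $\beta$. For $b=0$, the relation $\Delta(t)=1/j$ leaves finitely many choices for the coordinate $t$, and then $\Gamma$ determines $\beta$. As $\Num(S)$ is countable, the second claim follows.
\end{proof}

\section{Moduli components}\label{s:comp}

It remains to deal with the exception in Proposition \ref{prop:table} and to compare the rows which carry the same label. Both are done in $V=\Num(S)/2\Num(S)$, with the non-degenerate quadratic form $q(x)=x^2/2 \bmod 2$.

Call a root $r\in\Num(S)$ \emph{split} if $r=\pi_*\tilde r$ for a root $\tilde r\in\NS(X)$. Smooth rational curves are split. By Riemann--Roch on $X$, every split root is effective or anti-effective. The following is well known (cf.\ \cite{Dolgachev}, \cite{BG}).

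\begin{Lemma}\label{lem:split}
Let $r$ be a split root. Then its reflection in any smooth rational curve is split, and so is every root congruent to $r$ modulo $2$.
\end{Lemma}

\begin{proof}
For the first claim, reflect $\tilde r$ in the two disjoint curves above the given one. If $r+2x$ is a root, then $r.x+x^2=0$. Hence $\tilde r+\pi^*x$ is a root, and it maps to $r+2x$.
\end{proof}

\begin{Lemma}\label{lem:prim}
If $S$ supports $A_8+A_1$, then it supports a configuration of this type which spans a primitive sublattice of $\Num(S)$.
\end{Lemma}

\begin{proof}
Let $R$ be the lattice spanned by the given curves. Let $R_1$ be a primitive sublattice of the same type, for instance the one given by a subdiagram of the diagram in Section \ref{s:ext}. The radical of the bilinear form on $R/2R$ is spanned by the root of $A_1$, on which $q$ does not vanish. So $R/2R$ embeds into $V$, as does $R_1/2R_1$.

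By Witt's theorem, the two embeddings differ by an element of $O(V)$. The map $O(\Num(S))\to O(V)$ is surjective \cite[\S2.9]{CD}. We may therefore assume that the simple roots of $R_1$ are congruent modulo $2$ to the given curves. Then they are split.

Let $H_1$ be the generator of $R_1^\perp$ in the positive cone. After reflections in smooth rational curves, $H_1$ is nef, and the simple roots of $R_1$ are still split. Being effective or anti-effective, they are combinations of curves orthogonal to $H_1$. These curves lie in $H_1^\perp=R_1$, so they span $R_1$.
\end{proof}

\begin{Lemma}\label{lem:count}
Suppose that $S$ contains a configuration of smooth rational curves of type $E_7$ (respectively $E_8$). If $|2F|$ is an elliptic fibration with $F$ irreducible, then the root lattice $\Sigma$ of its fibers has at least $28$ (respectively $56$) positive roots.
\end{Lemma}

\begin{proof}
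All roots of the configuration are split by Lemma \ref{lem:split}. Its positive roots have distinct classes in $V$, because $\Num(S)$ is even. Those having even intersection with $F$ form a subsystem of type $E_7$, $E_6$, $D_6+A_1$ or $A_7$ (respectively $E_8$, $E_7+A_1$ or $D_8$). So at least $28$ (respectively $56$) of these classes come from $F^\perp\cong\Z F+E_8$.

Every class in $E_8/2E_8$ with $q=1$ contains a root. Hence each of our classes contains a root $r\in F^\perp$. Adding multiples of $2F$, we may assume that $0\leq L.r<2L.F$ for an ample class $L$. The roots $r$ and $2F-r$ are split and of non-negative degree, so both are effective. Their sum is a member of $|2F|$. Thus $r$ is supported on a single reducible fiber, whose class is $2F$. It follows that $r$ is congruent modulo $2$ to a positive root of $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

By Propositions \ref{prop:adm} and \ref{prop:table}, a singular Enriques surface supports $R$ if and only if it occurs in a row of Table \ref{T2} labelled $R$. For $R=A_8+A_1$, we apply Lemma \ref{lem:prim} first, so that the exceptional case $J=X_{9111}$ does not arise. The table contains exactly the 19 root types of the theorem. Together with Lemma \ref{lem:fam}, this proves the first assertion and (i), (iii), (iv). It also proves (ii) for the 17 types which occupy a single row.

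Each of $A_8+A_1$ and $A_5+2A_2$ occupies one row with $b=0$ and one with $b\neq0$. In the rows with $b=0$, number the components of $F$ cyclically as $\Theta_0,\Theta_1,\dots$, with $B.\Theta_0=1$. For $F$ of type $I_8$, the curves $B$ and $\Theta_i$ $(i\neq3)$ form an $E_8$. For $F$ of type $I_6$, the curves $B$, $\Theta_i$ $(i\neq2)$ and one component of the marked fiber $I_2$ form an $E_7$.

In the rows with $b\neq0$, the curve $F$ is smooth. The lattice $\Sigma=A_7+A_1$ has $29<56$ positive roots, and $\Sigma=A_5+A_2+A_1$ has $19<28$. By Lemma \ref{lem:count}, these surfaces contain no $E_8$, respectively no $E_7$. So in both cases the two families have no member in common, and they give two distinct components. \qed

\end{document}
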